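# Uniform-in-time approximation of Langevin SDEs without contractivity, smoothness or growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an implicit scheme, the proximal sampler, approximates the law of a Langevin SDE over the whole infinite time interval, with absolute constants in the error bound. No contractivity, mixing rate, growth bound or continuity of the drift is required. The only structural assumption is that the one-sided Lipschitz constant of a Gaussian smoothing of the problem is integrable in the smoothing variance. This covers multi-well potentials, convex constraints, discontinuous and distributional drifts, and the renormalised $\Phi^4_3$ model uniformly in the lattice spacing. For one-sided Lipschitz drifts we also obtain first order weak convergence for all time. With graded timesteps, the number of steps depends only logarithmically on the initial Fisher information.

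## 1. Introduction

Our subject is the $m$-dimensional Langevin equation
$$
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dW_t,\qquad X_0\sim\mu, \tag{1}
$$
with invariant measure $\pi(dx)=e^{-V(x)}dx$. We want to approximate the law $\mu_t$ of $X_t$ for all $t\ge0$ at once. The limit $t\to\infty$ gives the expectations $\pi(\varphi)$, and large finite times describe transitions between the wells of $V$. Earlier work controls the long-time error in three ways.

The first is contractivity. Fang & Giles [13] prove a strong error bound, uniform in time, for an adaptive Euler–Maruyama method when the drift is contractive and its local Lipschitz constant grows polynomially. They close with two open directions: non-contractive problems such as the double well, and discontinuous drifts.

The second is exponential ergodicity. This is the basis of the uniform bounds of Majka, Mijatović & Szpruch [24], Huang & Li [16] and Lytras & Ntousis [22], and of the multilevel method in [14]. The constants then involve the mixing time, which for a double well is exponential in the barrier height.

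The third is a direct estimate of the relative entropy. Mou, Flammarion, Wainwright & Bartlett [25] obtain $O(h^2)$ bounds for smooth Lipschitz drifts, and Li, Liu & Wang [20] do so for the backward Euler method with $C^5$ potentials of polynomial growth. Both bounds grow polynomially with the time horizon, and [20] asks whether this dependence can be removed.

Irregular drifts have been treated separately. Jin, Wang, Xu & Zhang [17] approximate invariant measures through Zvonkin's transform, and Chaparro Jáquez, Issoglio & Palczewski [8] treat distributional drifts on a finite interval. Metropolised integrators [5] preserve $\pi$ exactly, but their accuracy for the dynamics is proved there on finite intervals.

Here we analyse the proximal sampler of Titsias & Papaspiliopoulos [26] and Lee, Shen & Tian [19] as an integrator for (1). Let $\widehat\mu_t$ be the law of the numerical solution. With a uniform timestep $h$, our main result is
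$$
\sup_{t\ge0}H(\widehat\mu_t\,|\,\mu_t)\ \le\ \tfrac12\,h\,I(\mu)+5\,H(\mu\,|\,\pi)\int_0^h k(s)\,ds, \tag{2}
$$
provided the integral is at most $1/10$. Here $H$ is relative entropy and $I$ is Fisher information relative to $\pi$. The number $k(s)$ is a one-sided Lipschitz constant for the drift associated with $\pi*N(0,sI_m)$, and it may diverge as $s\to0$. No other property of $V$ enters. For Langevin equations and errors in distribution, this resolves both directions proposed in [13] together.

The proof does not rely on old errors being forgotten. We show instead that the error of each step is paid for by the entropy and Fisher information dissipated in that step, and these payments have a finite sum.

Several ingredients are known. The heat flow description of the sampler is due to Chen, Chewi, Salim & Wibisono [9]; see also Klartag & Putterman [18]. Its Fisher information was studied by Wibisono [27] and by Chewi & Wibisono [11], in order to bound the distance to $\pi$. Capdeville, Kim & Pal [7] study a related chain as an approximation of a diffusion. Our assumption on $k$ is the small-scale part of the multiscale criterion of Bauerschmidt & Bodineau [2]; see also Chen & Eldan [10]. Entropy comparison of two evolutions is used in [4, 20, 25]. The new step is to bound the consistency error by the dissipation, in Lemma 4 and Section 5.3.

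Section 2 presents the scheme and the main theorems. Section 3 treats the computational cost and Section 4 gives examples. The main proofs are in Section 5, and Section 6 lists what remains open.

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $I_m$ for the identity matrix, and $\gamma_s$ for the density of $N(0,sI_m)$. Functions in $C_b^\infty$ are bounded together with all their derivatives. For $K\ge0$, a function $\Phi:\mathbb R^m\to(-\infty,\infty]$ is *$K$-semiconvex* if $\Phi+K\|x\|^2/2$ is convex. We use $H(\nu|\nu')=\int\log(d\nu/d\nu')\,d\nu$ and Pinsker's inequality $\|\nu-\nu'\|_{TV}^2\le H(\nu|\nu')/2$.

## 2. Algorithm and theoretical results

### 2.1 The proximal method

**Assumption 1 (Potential).** $V$ is Borel, locally bounded on an open set $\mathcal O\subset\mathbb R^m$, and equal to $+\infty$ outside $\mathcal O$. It is normalised so that $\pi$ is a probability measure.

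Since $\nabla V$ need not exist, we interpret (1) through the form
$$
\mathcal E(\varphi,\psi)=\int\langle\nabla\varphi,\nabla\psi\rangle\,d\pi,\qquad \varphi,\psi\in C_b^\infty .
$$
This form is closable in $L^2(\pi)$, because convergence in $L^2(\pi)$ implies convergence in $L^2_{loc}(\mathcal O)$. Its closure $(\mathcal E,\mathcal F)$ defines a generator $\mathcal L$ and a symmetric Markov semigroup $P_t$ [23], and we set $\mu_t=\mu P_t$. For smooth semiconvex $V$ this is the law of the usual solution of (1).

**Assumption 2 (Initial law).** $\mu=\rho\pi$ with $\sqrt\rho\in\mathcal F$ and $H(\mu|\pi)<\infty$.

We write $I(\mu)=4\mathcal E(\sqrt\rho,\sqrt\rho)$, and abbreviate $H_0=H(\mu|\pi)$ and $I_0=I(\mu)$.

For a probability measure $\nu$, define its localisation at $y$ with variance $s$ by
$$
\nu_{y,s}(dx)\ \propto\ e^{-\|x-y\|^2/2s}\,\nu(dx).
$$
Given deterministic timesteps $h_n\in(0,h_{\max}]$ with $\sum h_n=\infty$, the scheme is
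$$
t_{n+1}=t_n+h_n,\qquad Y_n=\widehat X_{t_n}+\sqrt{h_n}\,Z_n,\qquad \widehat X_{t_{n+1}}\sim\pi_{Y_n,h_n}, \tag{3}
$$
where $t_0=0$, $\widehat X_0\sim\mu$, and the $Z_n$ are independent standard Gaussian vectors. A backward Euler step minimises $V(x)+\|x-y\|^2/2h$, whereas (3) samples from the corresponding Gibbs measure.

For $t=t_n+s$ with $0<s<h_n$, we define $\widehat X_t$ by a step of length $s$ from $\widehat X_{t_n}$. Its law is $\widehat\mu_t$. Every step is reversible with respect to $\pi$.

### 2.2 Stability

Let $p_s=\pi*\gamma_s$ and $V_s=-\log p_s$. Differentiating gives
$$
\nabla^2V_s(y)=\frac1s\Big(I_m-\frac1s\operatorname{Cov}(\pi_{y,s})\Big). \tag{4}
$$

**Assumption 3 (Integrated one-sided Lipschitz condition).** There is a measurable function $k\ge0$ such that $\nabla^2V_s\succeq-k(s)I_m$ for $0<s\le h_{\max}$, and
$$
\kappa:=\int_0^{h_{\max}}k(s)\,ds\le\frac1{10}.
$$

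By (4), the Hessian bound says that $\operatorname{Cov}(\pi_{y,s})\preceq s(1+sk(s))I_m$ for all $y$. If $k$ is integrable near zero, the bound on $\kappa$ only restricts $h_{\max}$.

**Lemma 1 (Rough perturbations).** Let $V=\Phi+U$ satisfy Assumption 1, where $\Phi$ is $K$-semiconvex and $|U(x)-U(y)|\le\omega(\|x-y\|)$ for a concave nondecreasing $\omega$ with $\omega(0)=0$. Then Assumption 3 holds with
$$
k(s)=4K+\frac{8\,\omega(\sqrt s)}s,\qquad \kappa=4Kh_{\max}+16\int_0^{\sqrt{h_{\max}}}\frac{\omega(r)}r\,dr,
$$
whenever this $\kappa$ is at most $1/10$. If $U=0$, the Hessian bound also holds with $k(s)=K/(1-Ks)$ for $Ks<1$.

*Proof.* We use a result of Brigati & Pedrotti [6]. If $\nu\propto e^{-\Phi-F}$ with $F$ an $M$-Lipschitz function, and $Ks<1$, then
$$
\operatorname{Cov}(\nu_{y,s})\preceq\sigma(1+M\sqrt\sigma)^2I_m,\qquad \sigma=s/(1-Ks).
$$
The case $M=0$ gives the last assertion.

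In general, put $\omega_s=\omega(\sqrt s)$ and $M=\omega_s/\sqrt s$. Concavity gives $\omega_s\le\int_0^{\sqrt s}\omega(r)\,dr/r\le1/160$, and also $\omega(r)\le\omega_s+Mr$ for all $r$. Hence $U_s(x)=\inf_z\,(U(z)+M\|x-z\|)$ satisfies
$$
U-\omega_s\le U_s\le U,\qquad \operatorname{Lip}(U_s)\le\omega_s/\sqrt s. \tag{5}
$$
Replacing $U_s$ by $U$ multiplies a localised density, and therefore any variance, by at most $e^{\omega_s}$. Since $Ks\le1/40$, we have $\sigma\le2s$ and
$$
s^{-1}\|\operatorname{Cov}(\pi_{y,s})\|_{op}\le\frac{e^{\omega_s}(1+\sqrt2\,\omega_s)^2}{1-Ks}\le e^{4\omega_s+2Ks}\le1+8\omega_s+4Ks.\qquad\square
$$

**Theorem 1 (Stability).** Under Assumptions 1–3, for every $N$,
$$
H(\widehat\mu_{t_N}|\pi)+\tfrac12e^{-2\kappa}\sum_{n<N}h_n\,I(\widehat\mu_{t_{n+1}})\le H_0 .
$$

*Proof.* See Section 5.2. $\square$

For potentials with bounded Hessian, an inequality of this kind is proved in [11].

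### 2.3 Convergence

The timestep may grow geometrically, so that a fast initial transient can be resolved cheaply.

**Assumption 4 (Graded timestep).** For some $\delta\ge0$, $h_{n+1}\le(1+\delta)h_n$ for all $n$.

**Theorem 2 (Convergence uniformly in time).** Under Assumptions 1–4,
$$
\sup_{t\ge0}H(\widehat\mu_t|\mu_t)\ \le\ \mathcal B:=\tfrac12h_0I_0+(\delta+5\kappa)H_0 .
$$
In particular, $\sup_t\|\widehat\mu_t-\mu_t\|_{TV}\le\sqrt{\mathcal B/2}$.

*Proof.* See Section 5.3. $\square$

The term $h_0I_0$ is sharp up to a constant. Take $\pi=N(0,1/\lambda)$, $\mu=N(a,1/\lambda)$ and $h=1/\lambda$. At time $h$ the numerical and exact laws both have variance $1/\lambda$, and their means are $a/2$ and $a/e$. Their relative entropy is $\frac12(\frac12-\frac1e)^2hI_0$.

When the drift itself is one-sided Lipschitz, the order improves for Lipschitz observables.

**Theorem 3 (First order weak convergence).** Let Assumptions 1, 2 and 4 hold, and let $V$ be $K$-semiconvex with $Kh_{\max}<1/12$. Take $\kappa=-\log(1-Kh_{\max})$ and suppose that $\mathcal B<1$. For a bounded Lipschitz function $\varphi$, set $\Lambda=\max(\operatorname{Lip}\varphi,\sqrt K\|\varphi\|_\infty)$. Then
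$$
\sup_{t\ge0}|\widehat\mu_t(\varphi)-\mu_t(\varphi)|\le14\,\Lambda\sqrt{h_{\max}\mathcal B}.
$$
For a uniform timestep $h$, the right-hand side is at most $33\,\Lambda\,h\sqrt{I_0+KH_0}$.

*Proof.* See Section 5.4. $\square$

## 3. Computational cost

In this section $V=\Phi+U$ is as in Lemma 1, with $\omega(r)=Mr^\alpha$ and $0<\alpha\le1$. We reduce the simulation of (1) to sampling from strongly log-concave distributions.

### 3.1 Algorithm

Fix a final time $T$ and an accuracy $\varepsilon\in(0,1]$, and put $\bar H=\max(H_0,1)$. Let $h_{\max}$ be the largest $h\le T$ such that
$$
4Kh+16Mh^{\alpha/2}/\alpha\le\varepsilon^2/(20\bar H).
$$
Set
$$
\delta=\frac{\varepsilon^2}{8\bar H},\qquad h_0=\min\Big(h_{\max},\frac{\varepsilon^2}{4I_0}\Big),\qquad h_n=\min\big(h_{\max},(1+\delta)^nh_0\big).
$$
Upper bounds for $H_0$ and $I_0$ may be used in their place. Shorten the last step so that it ends at $T$, let $N$ be the number of steps, and put $\ell=\log(4N/\varepsilon)$ and $c=\sqrt\ell/20$.

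To sample approximately from $\pi_{y,h}$ we use rejection with pairs, an idea taken from [12, 15]:

1. Draw $\xi,\xi'$ independently from the density proportional to $\exp(-\Phi(x)-\|x-y\|^2/2h)$.
2. Accept $\xi$ with probability $\min(1,e^{U(\xi')-U(\xi)-c})$. Otherwise return to step 1.

### 3.2 Numerical analysis

**Theorem 4 (Cost).** Given a sample from $\mu$, the algorithm returns a point whose law is within $\varepsilon$ of $\mu_T$ in total variation. The number of steps satisfies
$$
N\le3+\frac{16\bar H}{\varepsilon^2}\Big(10KT+\log\Big(1+\frac{4TI_0}{\varepsilon^2}\Big)\Big)+T\Big(\frac{640M\bar H}{\alpha\varepsilon^2}\Big)^{2/\alpha}.
$$
The expected numbers of log-concave samples and of evaluations of $U$ are each at most $3Ne^{\sqrt\ell/20}$.

*Proof.* By Lemma 1, $\mathcal B\le\varepsilon^2(\frac18+\frac18+\frac14)$. The exact scheme (3) therefore has total variation error at most $\varepsilon/2$.

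The growth phase takes at most $1+(2/\delta)\log(h_{\max}/h_0)$ steps, and the remainder takes at most $1+T/h_{\max}$. The definition of $h_{\max}$ gives
$$
T/h_{\max}\le1+160KT\bar H/\varepsilon^2+T\big(640M\bar H/(\alpha\varepsilon^2)\big)^{2/\alpha},
$$
and the bound on $N$ follows.

Now let $D=U(\xi')-U(\xi)$. The proposal is strongly log-concave with constant at least $1/(2h)$. By the Herbst inequality [1], every Lipschitz function $F$ satisfies $\mathbb Ee^{\lambda(F-\mathbb EF)}\le e^{\lambda^2h\operatorname{Lip}(F)^2}$ under the proposal. Using (5) and $\omega_h\le1/160$, we get
$$
\mathbb Ee^{\lambda D}\le\exp\big(\lambda/160+2(\lambda/160)^2\big),\qquad\lambda\ge0.
$$
With $\lambda=160\sqrt\ell$ this yields
$$
\mathbb E[e^D;D>c]\le e^{-\lambda c}\,\mathbb Ee^{(\lambda+1)D}\le e^{-\ell}.
$$

Weighting the proposals by $e^{D-c}$ would produce exactly $\pi_{y,h}$, and the total weight is at least $e^{-c}$ by Jensen's inequality. Truncating the weight at 1 removes a fraction at most $e^{-\ell}$ of this total. Each step therefore has total variation error at most $e^{-\ell}=\varepsilon/(4N)$, and needs at most $e^c/(1-e^{-\ell})\le\frac43e^c$ trials on average. Summing over the steps completes the proof. $\square$

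The log-concave samples can be generated by the algorithm of Lovász & Vempala [21]. It needs a number of evaluations of $\Phi$ which is polynomial in $m$ and in the logarithms of the inverse accuracy and of the aspect ratio of the density.

The initial law may be very concentrated. Suppose that $V\le V(x_0)+1$ on the ball of radius $r$ about $x_0$, and take
$$
\mu=Z^{-1}\big(1-\|x-x_0\|/r\big)_+^2\,\pi .
$$
The ball of radius $r/2$ contains a cube of side $r/\sqrt m$, so
$$
H_0\le\log(1/Z)\le V(x_0)+3+m\log(\sqrt m/r),\qquad I_0\le4/(r^2Z).
$$
For fixed $\alpha$, $N$ is then polynomial in $m$, $T$, $K$, $M$, $1/\varepsilon$, the initial energy $V(x_0)$ and $\log(1/r)$. The stiffness of $\Phi$ enters only through the last two quantities.

## 4. Examples

**Double wells.** Let $V$ be the sum of $\frac\beta4\sum_i(x_i^2-1)^2$ and any convex function, which may grow arbitrarily fast or impose hard constraints. Then $K=\beta$. Theorem 3 gives a weak error of at most $33\Lambda h\sqrt{I_0+\beta H_0}$ at all times, including the exponentially long times needed to cross barriers.

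The backward Euler method satisfies no such bound. For $\pi=\mu=N(0,1/\lambda)$, one of its steps multiplies the variance by $(1+2h\lambda)/(1+h\lambda)^2$, although $H_0=I_0=0$.

**Discontinuous and distributional drifts.** Adding an $M$-Lipschitz function to the potential allows bounded jumps of either sign in the drift, on arbitrary sets. Theorem 2 applies with $\kappa=4Kh+16M\sqrt h$. Adding an $\alpha$-Hölder function gives a drift of regularity $\alpha-1$, and $\kappa=4Kh+16Mh^{\alpha/2}/\alpha$, for every $\alpha\in(0,1)$.

**The dynamical $\Phi^4_d$ model, $d=2,3$.** On a periodic lattice with spacing $a$ and side length at least 1, take
$$
V=a^d\sum_z\Big(\tfrac12\phi_z(-\Delta_a\phi)_z+\tfrac\lambda4\phi_z^4+\tfrac12(b+c_a)\phi_z^2\Big)+\text{const},
$$
in the coordinates $x=a^{d/2}\phi$. Here $\lambda>0$, $b\in\mathbb R$, and $c_a$ is the renormalisation counterterm of [3]. Since $c_a\to-\infty$, the one-sided Lipschitz constant diverges as $a\to0$.

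Bauerschmidt & Dagallier [3, Sections 2 and 4] prove that
$$
\operatorname{Cov}(\pi_{y,s})\preceq(s+\chi(s))I_m\qquad\text{for all }y\text{ and }s\le s_0,
$$
where $s^{-2}\chi(s)$ is integrable on $(0,s_0]$, and $s_0$ and $\chi$ do not depend on the spacing or the volume. Thus Assumption 3 holds for small $h$, with $k(s)=\chi(s)/s^2$.

For instance, let $\mu\propto e^G\pi$ with $|G|\le1$ and $\operatorname{Lip}G\le1$. Then $I_0\le1$ and $H_0\le2$, so
$$
\sup_{t\ge0}H(\widehat\mu_t|\mu_t)\le\frac h2+10\int_0^h\frac{\chi(s)}{s^2}\,ds .
$$
The right-hand side tends to zero uniformly in the spacing and the volume. This holds for all $\lambda$ and $b$, including the regime of phase coexistence.

## 5. Proofs

Throughout this section, $\theta=e^{2\kappa}$ and $\eta=\theta-1$. Since $\kappa\le1/10$, we have $\theta\le1.23$ and $\eta\le2.22\kappa$.

### 5.1 Preliminaries

#### 5.1.1 Regular initial data

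Call a density *regular* if it belongs to $C_b^\infty$ and is bounded away from zero. Under Assumption 2 there are regular densities $\rho_j\to\rho$ in $L^1(\pi)$ such that $H(\rho_j\pi|\pi)\to H_0$ and $\limsup I(\rho_j\pi)\le I_0$.

To construct them, first truncate $\sqrt\rho$ to $[1/j,j]$. This does not increase $\mathcal E$, and the entropies converge by dominated convergence. Then approximate the truncation in $\mathcal F$ by functions in $C_b^\infty$. Compose these with a smooth cutoff which is the identity on $[1/j,j]$ and has range in $[1/(2j),2j]$. Finally, square and normalise.

Both evolutions contract $L^1(\pi)$, and $H$ and $I$ are lower semicontinuous under $L^1$ convergence. It is therefore enough to prove Theorems 1–3 for regular $\rho$.

#### 5.1.2 Heat flow

Parts (a) and (b) of the next lemma are known; see [9, 18, 27]. We include a proof because we assume no regularity of $\nu$.

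**Lemma 2.** Let $\nu$ be a probability measure and $\rho$ a regular density with respect to $\nu$. For $u>0$ put $q=\nu*\gamma_u$, $r(y)=\nu_{y,u}(\rho)$, $w=\nabla\log r$, and
$$
S(u)=\int r\log r\ q\,dy,\qquad J(u)=\int\|w\|^2\,rq\,dy.
$$
Then $S$ and $J$ are locally absolutely continuous, and:

(a) $S'=-J/2$, $S(0+)=H(\rho\nu|\nu)$ and $S(\infty)=0$.

(b) $J'\le2\int\langle w,(\nabla^2\log q)\,w\rangle\,rq\,dy$.

(c) If $u_j\downarrow0$ and $\sup_y\|\operatorname{Cov}(\nu_{y,u_j})\|_{op}\le(1+o(1))u_j$, then $\limsup_jJ(u_j)\le\nu(\|\nabla\rho\|^2/\rho)$.

*Proof.* Let $X\sim\nu$ and $Y=X+\sqrt uZ$. Both $q$ and $v=rq$ solve $\partial_u=\frac12\Delta$. Any derivative of $q$ or $v$, divided by $q$, is the conditional expectation given $Y$ of a polynomial in $Z$ times a bounded function of $X$. It therefore lies in every $L^p(q)$, $p<\infty$, locally uniformly in $u$. Since $r$ is bounded above and below, this justifies the differentiations and integrations by parts which follow.

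The function $\psi=\log r$ satisfies
$$
\partial_u\psi=\tfrac12\Delta\psi+\tfrac12\|w\|^2+\langle\nabla\log q,w\rangle .
$$
Differentiating $S=\int\psi v$ and integrating by parts gives $S'=-J/2$. Next, put $A=\frac12\Delta\|w\|^2=\|\nabla^2\psi\|^2+\langle w,\nabla\Delta\psi\rangle$. Then
$$
J'=\int\Big(A+\langle w,\nabla\Delta\psi\rangle+\langle\nabla\log v,\nabla\|w\|^2\rangle+2\langle w,(\nabla^2\log q)w\rangle\Big)v\,dy .
$$
The third term integrates to $-2\int Av$. The first three terms together thus contribute $-\int\|\nabla^2\psi\|^2v$, which proves (b).

Since $r(Y)=\mathbb E[\rho(X)|Y]$, we have $\mathbb E|r(Y)-\rho(X)|^2\le\mathbb E|\rho(Y)-\rho(X)|^2=O(u)$. This gives the value of $S(0+)$. As $u\to\infty$, $\|v-q\|_{L^1}\to0$, so $S(\infty)=0$.

For (c), use $\nabla r(y)=u^{-1}\operatorname{Cov}_{\nu_{y,u}}(\rho(X),X)$ and expand $\rho$ about $y$. This gives
$$
\nabla r(y)=u^{-1}\operatorname{Cov}(\nu_{y,u})\nabla\rho(y)+\zeta(y),
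$$
where, by Cauchy–Schwarz,
$$
\|\zeta(y)\|^2\le Cu^{-2}\|\operatorname{Cov}(\nu_{y,u})\|_{op}\;\nu_{y,u}(\|x-y\|^4).
$$
Along $u_j$ we get $\mathbb E\|\zeta(Y)\|^2=O(u_j)$. Now $J=\mathbb E[\|\nabla r(Y)\|^2/r(Y)]$, and $(\nabla\rho(Y),r(Y))\to(\nabla\rho(X),\rho(X))$ in probability. Bounded convergence gives (c). $\square$

#### 5.1.3 A local Poincaré inequality

We write $\mathbb E_{y,s}$, $\operatorname{Var}_{y,s}$ and $\operatorname{Cov}_{y,s}$ for moments under $\pi_{y,s}$. The next lemma is a local form of the criterion in [2, 10].

**Lemma 3.** Under Assumptions 1 and 3, for all $y$ and all $s\le h_{\max}$,
$$
\operatorname{Var}_{y,s}(\psi)\le\theta s\,\mathbb E_{y,s}\|\nabla\psi\|^2
$$
whenever $\psi$ is the sum of an element of $\mathcal F$ and a linear function.

*Proof.* Apply Lemma 2 to $\nu=\pi_{y,s}$. Every localisation $\nu_{z,u}$ is of the form $\pi_{y',\tau}$ with $\tau=su/(s+u)<s$. Since $d\tau/du=\tau^2/u^2$, Assumption 3 and the formula (4) for $\nu$ give
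$$
\nabla^2\log q\preceq\Big(-\frac1{s+u}+k(\tau)\frac{d\tau}{du}\Big)I_m .
$$
Because $k$ is integrable, $\tau k(\tau)\to0$ along some sequence $\tau\downarrow0$, so part (c) applies. With (b) and Grönwall's inequality, we obtain
$$
J(u)\le\theta\,\frac{s^2}{(s+u)^2}\,\nu(\|\nabla\rho\|^2/\rho).
$$
Integrating (a) gives $H(\rho\nu|\nu)\le\frac12\theta s\,\nu(\|\nabla\rho\|^2/\rho)$.

Taking $\rho=1+\epsilon(\psi-\nu(\psi))$ and letting $\epsilon\to0$ proves the claim for $\psi\in C_b^\infty$. It extends to the stated class by approximation, since $\nu$ has a bounded density with respect to $\pi$ and has Gaussian tails. $\square$

### 5.2 Theorem 1

Let $\widehat\rho_t=d\widehat\mu_t/d\pi$, $H_n=H(\widehat\mu_{t_n}|\pi)$ and $I_n=I(\widehat\mu_{t_n})$. Suppose that $\widehat\rho_{t_n}$ is regular. Apply Lemma 2 with $\nu=\pi$, $\rho=\widehat\rho_{t_n}$ and $u=s\le h_n$, and call the resulting quantities $r$, $w$, $S_n(s)$ and $J_n(s)$.

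The point $Y=\widehat X_{t_n}+\sqrt sZ_n$ has density $rp_s$. Since $\pi_{y,s}(dx)=\gamma_s(y-x)\pi(dx)/p_s(y)$,
$$
\widehat\rho_{t_n+s}=\gamma_s*r . \tag{6}
$$
By induction, all these densities are regular.

The functions $r\log r$ and $\|z\|^2/r$ are convex, the latter jointly in $(z,r)$. Applying Jensen's inequality to (6) and using Lemma 2(a) gives
$$
H_{n+1}\le S_n(h_n)=H_n-\tfrac12\int_0^{h_n}J_n(s)\,ds,\qquad I_{n+1}\le J_n(h_n). \tag{7}
$$
By Lemma 2(b), $J_n'\le2kJ_n$. As before, part (c) applies along some sequence, so
$$
\theta^{-1}J_n(h_n)\le J_n(s)\le\theta I_n,\qquad0<s\le h_n. \tag{8}
$$
Hence $h_nI_{n+1}\le\theta\int_0^{h_n}J_n\le2\theta(H_n-H_{n+1})$. Summing over $n$ proves the theorem. $\square$

### 5.3 Theorem 2

We first identify the consistency error, then bound its integral over all time, and finally convert this into an entropy bound.

**Step 1: the consistency error.** Let $t=t_n+s$ with $0<s<h_n$, and keep the notation of Section 5.2. By Lemma 3, the bilinear form
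$$
b_y(\varphi,\psi)=\theta\,\mathbb E_{y,s}\langle\nabla\varphi,\nabla\psi\rangle-s^{-1}\operatorname{Cov}_{y,s}(\varphi,\psi)
$$
is nonnegative. Let $l_y$ be the linear function $x\mapsto\langle w(y),x\rangle$, and define
$$
J(t)=J_n(s)=\mathbb E\|w(Y)\|^2,\qquad R(t)=\mathbb E\,b_Y(l_Y,l_Y)\ge0,\qquad a(t)^2=2\theta R(t)+2\eta^2J(t).
$$
By (4), $b_y(l_y,l_y)=\eta\|w\|^2+s\langle w,\nabla^2V_s\,w\rangle$. Lemma 2(b) therefore gives, for almost every $s$,
$$
R(t_n+s)\le\eta J_n(s)-\tfrac s2J_n'(s). \tag{9}
$$
This inequality replaces an upper bound on the Hessian of $V$.

**Lemma 4.** Let $(\psi_t)_{0\le t\le T}$ be uniformly bounded and continuous in $L^2(\pi)$. For $t<T$, suppose that $\psi_t\in\mathcal F$ and that $\psi_t$ is differentiable in $L^2(\pi)$ with locally bounded derivative. Then $\widehat\mu_t(\psi_t)$ is continuous on $[0,T]$. Away from $T$ and the grid points it is locally Lipschitz, and
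$$
\frac d{dt}\widehat\mu_t(\psi_t)=\widehat\mu_t(\partial_t\psi_t)-\mathcal E(\psi_t,\widehat\rho_t)+e_t(\psi_t), \tag{10}
$$
where
$$
|e_t(\psi)|\le\sqrt{R(t)\,\mathbb E\,b_Y(\psi,\psi)}+\eta\sqrt{J(t)\,\widehat\mu_t(\|\nabla\psi\|^2)}\le a(t)\sqrt{\widehat\mu_t(\|\nabla\psi\|^2)} . \tag{11}
$$

*Proof.* First fix a bounded $\psi\in\mathcal F$ and put $\bar\psi(y)=\mathbb E_{y,s}\psi$, so that $\widehat\mu_t(\psi)=\int\bar\psi\,r\,p_s\,dy$. The functions $\bar\psi p_s$, $rp_s$ and $p_s$ all solve the heat equation. With the same justification as in Lemma 2,
$$
\frac d{ds}\int\bar\psi\,r\,p_s=\tfrac12\int\big(\bar\psi\Delta r+r\Delta\bar\psi-\Delta(\bar\psi r)\big)p_s=-\int\langle\nabla\bar\psi,\nabla r\rangle\,p_s .
$$
We have $\nabla\bar\psi(y)=s^{-1}\operatorname{Cov}_{y,s}(\psi,x)$, and similarly for $r$. By Lemma 3 both gradients are bounded, locally uniformly in $s>0$. The derivative is therefore continuous in $s$, and it equals $-s^{-1}\mathbb E\operatorname{Cov}_{Y,s}(l_Y,\psi)$.

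On the other hand, (6) and Fubini's theorem give
$$
\mathcal E(\psi,\widehat\rho_t)=\int\langle\mathbb E_{y,s}\nabla\psi,\nabla r(y)\rangle\,p_s\,dy=\mathbb E\,\mathbb E_{Y,s}\langle w(Y),\nabla\psi\rangle .
$$
So (10) holds for fixed $\psi$, with
$$
e_t(\psi)=\mathbb E\Big[b_Y(l_Y,\psi)-\eta\,\mathbb E_{Y,s}\langle w(Y),\nabla\psi\rangle\Big].
$$
Given $Y$, the point $\widehat X_t$ has law $\pi_{Y,s}$. Hence $\mathbb E\,\mathbb E_{Y,s}\|\nabla\psi\|^2=\widehat\mu_t(\|\nabla\psi\|^2)$. Cauchy–Schwarz for the nonnegative form $b_y$ gives the first inequality in (11). The second follows from $b_y(\psi,\psi)\le\theta\,\mathbb E_{y,s}\|\nabla\psi\|^2$.

Finally, $\widehat\rho_{t_n+s}\to\widehat\rho_{t_n}$ in $L^2(\pi)$ as $s\to0$, by (6) and the estimate $\mathbb E|r(Y)-\rho(X)|^2=O(s)$ in the proof of Lemma 2. Thus $\widehat\rho_t$ is bounded and weakly continuous in $L^2(\pi)$, and the product rule gives (10) for time-dependent $\psi_t$. $\square$

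**Step 2: summation over all time.** By (7) and Theorem 1,
$$
\int_0^\infty J\,dt\le2H_0,\qquad\sum_nh_nI_{n+1}\le2\theta H_0. \tag{12}
$$
Integrating by parts, and using (7) and (8),
$$
-\int_0^{h_n}sJ_n'(s)\,ds=\int_0^{h_n}\big(J_n(s)-J_n(h_n)\big)\,ds\le h_n(\theta I_n-I_{n+1}).
$$
Assumption 4 gives $\theta h_{n+1}-h_n\le(\eta+\theta\delta)h_n$. Therefore, for every $N$,
$$
\sum_{n<N}h_n(\theta I_n-I_{n+1})\le\theta h_0I_0+(\eta+\theta\delta)\sum_nh_nI_{n+1}.
$$
Combining this with (9) and (12), we obtain
$$
\int_0^\infty R\,dt\le2\eta H_0+\tfrac12\theta h_0I_0+\theta(\eta+\theta\delta)H_0 .
$$
Consequently
$$
\frac14\int_0^\infty a^2\,dt\le\frac{\theta^2}4h_0I_0+\Big(\frac{\theta^3}2\delta+\eta\Big(\theta+\frac{\theta^2}2+\eta\Big)\Big)H_0\le\mathcal B, \tag{13}
$$
where the last inequality uses $\theta\le1.23$ and $\eta\le2.22\kappa$. For later use, (12) and (13) also give
$$
\int_0^\infty R\,dt\le2\mathcal B,\qquad\eta\int_0^\infty J\,dt\le\mathcal B. \tag{14}
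$$

**Step 3: relative entropy.** Fix $T>0$ and a bounded measurable function $g$ with $\inf g>0$. Put $g_t=P_{T-t}g$ and $\psi_t=\log g_t$. By the spectral theorem and the chain rule in $\mathcal F$, Lemma 4 applies, with $\partial_t\psi_t=-\mathcal Lg_t/g_t$. Moreover,
$$
\widehat\mu_t(\partial_t\psi_t)=\mathcal E(g_t,\widehat\rho_t/g_t)=\mathcal E(\psi_t,\widehat\rho_t)-\widehat\mu_t(\|\nabla\psi_t\|^2).
$$
By (10) and (11),
$$
\frac d{dt}\widehat\mu_t(\psi_t)\le-\widehat\mu_t(\|\nabla\psi_t\|^2)+a(t)\sqrt{\widehat\mu_t(\|\nabla\psi_t\|^2)}\le\frac{a(t)^2}4 .
$$
Integrating, and using (13) and Jensen's inequality,
$$
\widehat\mu_T(\log g)\le\mu(\log P_Tg)+\mathcal B\le\log\mu_T(g)+\mathcal B .
$$
The Donsker–Varadhan formula $H(\nu|\nu')=\sup_g\{\nu(\log g)-\log\nu'(g)\}$ now gives $H(\widehat\mu_T|\mu_T)\le\mathcal B$. $\square$

### 5.4 Theorem 3

By Lemma 1, Assumption 3 holds with $k(s)=K/(1-Ks)$. Since $Kh_{\max}<1/12$, we have $\kappa\le1.05Kh_{\max}$ and $\eta\le3Kh_{\max}$. By mollification we may take $\varphi\in C_b^\infty$.

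**Step 1: reduction to smooth potentials.** Replace $\pi$ by $\pi^\sigma=\pi*\gamma_\sigma$, and $\mu$ by the probability measure proportional to $\rho\pi^\sigma$. The new potential $V_\sigma$ is $K/(1-K\sigma)$-semiconvex. Its derivatives of order two and higher are bounded, because they are given by cumulants of the measures $\pi_{y,\sigma}$, which are strongly log-concave uniformly in $y$.

As $\sigma\to0$, $\pi^\sigma\to\pi$ in total variation. Since $\rho$ is regular, $H_0$, $I_0$ and $\mathcal B$ converge. Also $\pi^\sigma_{y,s}\to\pi_{y,s}$ in total variation for every $y$ and $s$. Hence the numerical laws converge in total variation, for any fixed grid and time.

Now apply Theorem 2 to both potentials with an auxiliary uniform timestep $h'$. This gives
$$
\limsup_{\sigma\to0}\|\mu^\sigma_t-\mu_t\|_{TV}=O(\sqrt{h'}).
$$
Since $h'$ is arbitrary, the exact laws converge too.

We may therefore assume that $V$ is smooth, with bounded derivatives of order two and higher, and that $\nabla V\in L^2(\pi)$. Fix $T$ and put $u_t=P_{T-t}\varphi$. Then $u_t\in C_b^\infty$ uniformly on $[0,T]$. For $\psi=u$, $u^2$ or $\|\nabla u\|^2$, equation (10) becomes
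$$
\frac d{dt}\widehat\mu_t(\psi_t)=\widehat\mu_t\big((\partial_t+\mathcal L)\psi_t\big)+e_t(\psi_t). \tag{15}
$$

**Step 2: derivative bounds along the numerical solution.** The Bakry–Émery estimates [1, Sections 3.2 and 4.7] state that
$$
\|\nabla P_\tau\varphi\|_\infty\le e^{K\tau}\operatorname{Lip}\varphi,\qquad\|\nabla P_\tau\varphi\|_\infty^2\le\frac K{1-e^{-2K\tau}}\|\varphi\|_\infty^2 .
$$
Using the first when $2K\tau\le1$ and the second otherwise, we get $\|\nabla u_t\|_\infty\le2\Lambda$. Define
$$
\Gamma=\|\nabla^2u\|^2+\langle\nabla u,(\nabla^2V+KI_m)\nabla u\rangle\ \ge\ \|\nabla^2u\|^2,
$$
$$
A=\int_0^T\widehat\mu_t(\|\nabla u_t\|^2)\,dt,\qquad G=\int_0^T\widehat\mu_t(\Gamma_t)\,dt .
$$
Both integrals are finite.

Since $(\partial_t+\mathcal L)u^2=2\|\nabla u\|^2$, equations (15), (11) and (13) give
$$
2A\le\|\varphi\|_\infty^2+4\|\varphi\|_\infty\sqrt{\mathcal BA}\le(1+4\mathcal B)\|\varphi\|_\infty^2+A .
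$$
Hence $KA\le5\Lambda^2$.

Next, Bochner's identity gives $(\partial_t+\mathcal L)\|\nabla u\|^2=2\Gamma-2K\|\nabla u\|^2$. Also $\big\|\nabla\|\nabla u\|^2\big\|^2\le16\Lambda^2\Gamma$. The same argument then yields
$$
2G\le\Lambda^2+2KA+8\Lambda\sqrt{\mathcal BG}\le(11+16\mathcal B)\Lambda^2+G .
$$
Hence $G\le27\Lambda^2$.

**Step 3: the weak error.** Let $\mathcal L_y$ be the Langevin generator of $\pi_{y,s}$, whose potential has Hessian $\nabla^2V+I_m/s$. Integration by parts and Young's inequality give
$$
\mathbb E_{y,s}\|\nabla u\|^2=-\operatorname{Cov}_{y,s}(u,\mathcal L_yu)\le\frac1{2s}\operatorname{Var}_{y,s}(u)+\frac s2\,\mathbb E_{y,s}(\mathcal L_yu)^2 .
$$
The integrated Bochner identity gives
$$
\mathbb E_{y,s}(\mathcal L_yu)^2\le\mathbb E_{y,s}\Gamma+s^{-1}\mathbb E_{y,s}\|\nabla u\|^2 .
$$
Combining the two,
$$
b_y(u,u)\le s\,\mathbb E_{y,s}\Gamma+\eta\,\mathbb E_{y,s}\|\nabla u\|^2 .
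$$

Since $(\partial_t+\mathcal L)u=0$, equation (15) shows that $\widehat\mu_T(\varphi)-\mu_T(\varphi)=\int_0^Te_t(u_t)\,dt$. We use the first inequality in (11), the bounds (14), and $\eta A\le15h_{\max}\Lambda^2$ to obtain
$$
|\widehat\mu_T(\varphi)-\mu_T(\varphi)|\le\sqrt{2\mathcal B\,(h_{\max}G+\eta A)}+\sqrt{\mathcal B\,\eta A}\le\big(\sqrt{84}+\sqrt{15}\big)\Lambda\sqrt{h_{\max}\mathcal B}.
$$
The constant is less than 14. For a uniform timestep, $\mathcal B\le5.25\,h\,(I_0+KH_0)$, which gives the last assertion. $\square$

## 6. Conclusions and future work

A Langevin equation can be approximated in law for all time without any information on how quickly it mixes. For the proximal scheme, the error is controlled by the initial entropy, the initial Fisher information and the one-sided Lipschitz constants of the smoothed problem at scales below the timestep. The resulting bound treats multiple wells, arbitrary growth and irregular drifts together.

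The results have limits. The argument uses the gradient structure and additive noise, so it does not cover the general drifts and volatilities of [13]. Each step requires the solution of a sampling problem, and we have not tested the method numerically. The bounds are in distribution, and a multilevel estimator would need in addition a computable coupling of coarse and fine paths with the same uniformity. Finally, we do not know whether the term $\kappa H_0$ in Theorem 2 can be improved to $\kappa^2H_0$.
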